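\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\epsilon{\varepsilon}

\begin{document}

\title{Breathers Throughout the Defect Gap of Magnetic Lattices with Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an infinite chain in which any two particles at distance $d$ repel with a force proportional to $d^p$. Moler\'on \emph{et al.} [\emph{New J. Phys.} \textbf{21}, 063032 (2019)] found, in computations and in experiments on magnets, that a light defect in such a lattice supports breathers with algebraic tails. We prove that, for every $p\le-3$ and every finite set of mass defects, a breather exists at each frequency between the phonon band and the highest defect mode. No parameter is assumed to be small. The proof rests on a sharp inequality between potential and kinetic energy, which we obtain by comparison with the integrable Calogero--Moser chain ($p=-3$). For $-3<p<-2$, the inequality fails and small breathers exist without any defect. We also determine the tails, including their constants, and show that the displacement decays three powers more slowly than the velocity.
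\end{abstract}

\maketitle

\emph{Introduction.} Discrete breathers are time-periodic motions of a nonlinear lattice that remain confined in space \cite{FG}. Their existence was first proved for weakly coupled oscillators \cite{MA}. For Fermi--Pasta--Ulam--Tsingou (FPUT) chains with nearest-neighbor coupling, there are proofs for large mass ratios \cite{LSM}, for hard potentials \cite{AKK}, and for small amplitudes \cite{James}. Small breathers near defects have been analyzed in Klein--Gordon chains \cite{JSC}. In compressed repulsive chains, a light defect creates a linear mode above the phonon band, and the frequency of this mode falls as its amplitude grows. Theocharis \emph{et al.} \cite{Theo} asked whether localized solutions fill the whole gap between the band and the defect mode, and they found numerically that they do in a granular chain.

Long-range forces change the shape of a breather. For networks of oscillators with coupling coefficients of order $n^{-s}$, Baesens and MacKay \cite{BM} constructed breathers that obey a bound of the same order. Flach \cite{Flach} predicted a crossover from exponential to algebraic decay; see also \cite{Gaididei}. Moler\'on \emph{et al.} \cite{Mol} observed this behavior numerically and experimentally in a chain of magnets, and Chong \emph{et al.} \cite{Chong} studied a hexagonal array. The rigorous theory of FPUT chains with all-to-all power-law forces has concentrated on traveling waves \cite{IP,AW,HMM}. We know of no existence proof for breathers in these chains.

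In this paper, we prove that the undamped model of \cite{Mol} has breathers throughout the defect gap. We obtain them as global minimizers of an action, and we identify the exact range of exponents for which this action is bounded below at all frequencies above the band. We then derive the tails at arbitrary amplitude and the crossover at small amplitude. Complete proofs are in the Supplementary Material.

\emph{Theoretical Setup.} Let $s=1-p>3$. We choose units in which the lattice spacing, the host mass, and the nearest-neighbor stiffness are all $1$. The positions $x_n=n+u_n$, with $n\in\Z$, satisfy
\begin{equation}\label{model}
m_n\ddot x_n=\sum_{j\ge1}\frac{(x_n-x_{n-j})^{p}-(x_{n+j}-x_n)^{p}}{s-1}\,.
\end{equation}
The masses are positive, and $m_n=1$ outside a finite set $\mathcal D$ of defects. The experiment in \cite{Mol} has $s\approx5.473$ and one defect of mass $m=4/9$.

The linearized equation is $m_n\ddot u_n=-(Lu)_n$, where $(Lu)_n=\sum_{k\ne n}|n-k|^{-s}(u_n-u_k)$. The symbol of $L$ is $\Omega^2(k)=2\sum_{j\ge1}j^{-s}(1-\cos jk)$. Its derivative is
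\[
\frac{\sin k}{\Gamma(s-1)}\int_0^\infty\frac{x^{s-2}\,dx}{\cosh x-\cos k}\,,
\]
so it has a unique and nondegenerate maximum at $k=\pi$. The band edge $\omega_\pi$ and the highest linear frequency $\omega_d$ are given by
\[
\omega_\pi^2=4\lambda(s)\,,\qquad
\omega_d^2=\sup_{0\ne\psi\in\ell^2}\frac{(\psi,L\psi)}{\sum_n m_n\psi_n^2}\,,
\]
where $\lambda(s)=\sum_{j\ \rm odd}j^{-s}$. For $|\omega|>\omega_\pi$, let
\begin{equation}\label{green}
G_n(\omega)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{ikn}\,dk}{\omega^2-\Omega^2(k)}\,.
\end{equation}
The function $\omega^2G_0(\omega)$ decreases from $\infty$ to $1$ on $(\omega_\pi,\infty)$. A single defect of mass $m<1$ at $n=0$ therefore has exactly one mode above the band. This mode is $G_n(\omega_d)$, and $(1-m)\omega_d^2G_0(\omega_d)=1$.

For a motion of period $2\pi/\omega$, we set $\tau=\omega t$ and write $u_n=\bar u_n+w_n(\tau)$ with $\av{w_n}=0$. Angle brackets denote time averages. The strain $y_n=u_{n+1}-u_n$ is then $y=b+Dw$, where $(Dw)_n=w_{n+1}-w_n$ and $b=D\bar u$ is the static strain. Let $X$ be the Hilbert space of sequences of $2\pi$-periodic, zero-mean functions with
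\[
\|w\|^2=\sum_n\av{w_n'^2}<\infty\,.
\]
A \emph{breather} of frequency $\omega$ is a nonconstant classical solution of Eq.~\eqref{model} of this form with $w\in X$, $b\in\ell^2$, and $\inf_{n,\tau}(1+y_n)>0$. The last condition excludes collisions.

Define $\phi_s$ by $\phi_s''(z)=(1+z)^{-s}$ and $\phi_s(0)=\phi_s'(0)=0$, with $\phi_s=+\infty$ for $z\le-1$. Let $(A_jy)_n=(y_n+\dots+y_{n+j-1})/j$. As in \cite{HMM}, we use the potential energy without its constant and linear terms:
\begin{equation}\label{U}
U(y)=\sum_{j\ge1}j^{2-s}\sum_n\phi_s\big((A_jy)_n\big)\,.
\end{equation}
This amounts to holding the chain at its equilibrium pressure. A breather in an acoustic lattice carries a static deformation \cite{LSM,FKT,Aubry}, and we eliminate it by minimization. This gives a relaxed energy and an action:
\begin{align}
W(w)&=\inf_{b\in\ell^2}\av{U(b+Dw)}\,,\label{W}\\
S_\omega(w)&=\frac{\omega^2}{2}\sum_nm_n\av{w_n'^2}-W(w)\,.\label{S}
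\end{align}

\emph{Existence Results.} Our main result is the following.

\begin{theorem}\label{exist}
Let $p\le-3$ and $\omega_\pi<\omega<\omega_d$. The action $S_\omega$ attains a negative minimum on $X$. Every minimizer, together with its optimal static strain, is a breather with least period $2\pi/\omega$.
\end{theorem}

The interval is nonempty for every single light defect. The theorem covers both ideal dipoles ($p=-4$) and the magnets of \cite{Mol}.

The difficulty is that the potential is singular and the chain is infinite. If some oscillation of the host chain had negative action, many distant copies of it would drive $S_\omega$ to $-\infty$. The next theorem decides when this occurs.

\begin{theorem}\label{sharp}
(a) If $p\le-3$, then
\begin{equation}\label{key}
W(w)\le\tfrac12\omega_\pi^2\|w\|^2\quad\text{for all }w\in X\,,
\end{equation}
and the constant is optimal.

(b) If $-3<p<-2$, then \eqref{key} fails, and $\inf S_\omega=-\infty$ for all $\omega$ sufficiently close to $\omega_\pi$. Moreover, the chain without defects has breathers with $\omega>\omega_\pi$ and arbitrarily small $\|w\|$.
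\end{theorem}

For a harmonic chain, \eqref{key} is Wirtinger's inequality. For Eq.~\eqref{model}, it says that static expansion compensates for the hardening of the repulsion, whatever the amplitude and shape of the oscillation. Part (b) shows that the absence of small breathers in a homogeneous chain, which motivated the defect in \cite{Mol}, depends on the exponent.

We prove \eqref{key} in two steps. At $p=-3$, the Lax matrix shows that no periodic orbit of a ring at the equilibrium pressure is faster than $\omega_\pi$. A violation of \eqref{key} would produce such an orbit. For $p<-3$, we show that a suitably rescaled energy is at most the Calogero--Moser energy in every configuration.

\emph{Decay Results.} The following theorem applies to all breathers above the band, whether or not they are minimizers.

\begin{theorem}\label{tails}
Let $s>3$. As $|n|\to\infty$, every breather with $\omega>\omega_\pi$ satisfies
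\begin{align}
|n|^{s}\,\ddot u_n(t)&\to\sum_{k\in\mathcal D}(1-m_k)\,w_k(\omega t)\,,\label{ac}\\
|n|^{s-2}\,b_n&\to-\frac{\Delta}{(s-1)(s-2)\zeta(s-2)}\,.\label{dc}
\end{align}
The first limit is uniform in $t$. In the second, $\Delta=\sum_nb_n$ is the total elongation, and
\begin{equation}\label{virial}
\zeta(s-2)\,\Delta=\sum_nm_n\av{\dot u_n^2}+(s-2)\av{U}>0\,.
\end{equation}
\end{theorem}

For one defect, Eq.~\eqref{ac} states that the acceleration of each distant magnet reproduces the oscillation of the defect, with all of its harmonics. This proves the $n^{-s}$ law of \cite{Flach,Mol} for the velocity and gives its coefficient. The coefficient is fixed by momentum conservation, and it vanishes if there are no defects.

The law does not hold for the displacement. By Eq.~\eqref{dc}, $u_n$ approaches its limits at $\pm\infty$ like a nonzero multiple of $|n|^{3-s}$. For the parameters of \cite{Mol}, the decay exponents are about $5.47$ for the velocity and $2.47$ for the displacement.

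At small amplitude, we can also locate the crossover. We use the separation of the Green's function into a pole and a nonanalytic part, an idea from \cite{Gaididei,Flach}.

\begin{theorem}\label{cross}
Let $s>3$, and take one defect of mass $m<1$ at $n=0$. For small $\epsilon>0$, there is a breather with $\omega=\omega_d+O(\epsilon)$ and
\begin{equation}\label{small}
w_n=\epsilon\,G_n(\omega_d)\cos\tau+O\big(\epsilon^2(1+|n|)^{-s}\big)\,.
\end{equation}
For $m$ near $1$, let $F(\kappa)=\Omega^2(\pi+i\kappa)$ (by analytic continuation), and let $\kappa$ be the small positive root of $F(\kappa)=\omega_d^2$. Then, uniformly in such $m$ and in $n\neq0$,
\begin{equation}\label{two}
G_n(\omega_d)=\frac{(-1)^ne^{-\kappa|n|}}{F'(\kappa)}-\frac{1+O(1/|n|)}{\omega_d^4\,|n|^{s}}\,.
\end{equation}
\end{theorem}

The two terms in Eq.~\eqref{two} balance at the larger root $n_c$ of $n^se^{-\kappa n}=F'(\kappa)/\omega_d^4$. The right-hand side is of order $\kappa$. If we let $\epsilon\to0$ and then $m\to1$, we obtain
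\[
\kappa n_c=[s+1+o(1)]\ln(1/\kappa)\,.
\]
The estimate $n_c^se^{-\kappa n_c}=1$ of \cite{Flach,Mol} gives $s$ in place of $s+1$.

\emph{Discussion and Conclusions.} We proved that a long-range magnetic chain with $p\le-3$ has a least-action breather at every frequency in its defect gap, and we found the exact tails of these solutions. The integrable chain is the extreme member of the family. It controls all steeper power laws, and it marks the exponent beyond which the host lattice localizes small oscillations by itself.

We have not shown that the minimizers are unique or stable, or that they form a continuous branch. Our crossover formula is proved only at small amplitude. It would be interesting to extend it to the whole gap and to decide whether a version of \eqref{key} holds for the hexagonal lattice of \cite{Chong}, whose potential energy is not convex.

\newpage
\onecolumngrid
\begin{center}{\Large\bf Supplementary Material}\end{center}

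\section{The Relaxed Energy}

We write $|\cdot|_\infty$ for the maximum over time, and $c$ and $C$ for positive constants. Let $Y$ be the space of sequences of continuous periodic functions with $\|y\|_Y^2=\sum_n|y_n|_\infty^2<\infty$. The space $X$ embeds in $Y$, and weak convergence in $X$ implies uniform convergence at each site.

Each $A_j$ is an average of shifts, and $\sum_jj^{2-s}<\infty$. Hence $\av U$ is smooth on $\{y\in Y:\inf y>-1\}$, and its gradient is the stress
\[
\sigma=\sum_{j\ge1}j^{2-s}A_j^*\phi_s'(A_jy)\in Y\,.
\]
Equation~\eqref{model} reads $m_n\ddot u_n=\sigma_n-\sigma_{n-1}$. The linear part of $\sigma$ is $By$, where $B=\sum_jj^{2-s}A_j^*A_j\ge1$. This operator is convolution with a kernel that satisfies
\begin{equation}\label{B}
B_n=\sum_{j>|n|}j^{-s}(j-|n|)\sim\frac{|n|^{2-s}}{(s-1)(s-2)}\,,\qquad\sum_nB_n=\zeta(s-2)\,.
\end{equation}
We also use rings, on which $b$ and $w$ are $N$-periodic in $n$ and sums over $n$ cover one period.

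\begin{lemma}\label{basic}
The following hold on the chain and on rings.

(a) $W$ is convex, and $0\le W(w)\le C\min\{\|w\|^2,\sum_n|w_n|_\infty\}$.

(b) The infimum in \eqref{W} is attained. For small $\|w\|$, the optimal strain satisfies $\|y\|_Y\le C\|w\|$, and $W(w)=[\frac12+O(\|w\|)]\av{(w,Lw)}$. If $s\ge4$, then $\|y\|_Y\le C$ and $1+y\ge c$ on every bounded subset of $X$.

(c) If $s\ge4$ or $\|w\|$ is small, the stress of the optimal strain satisfies $\av{\sigma_n}=0$ for all $n$, and
\begin{equation}\label{sub}
W(w+v)\ge W(w)+\sum_n\av{\sigma_n(Dv)_n}\qquad\text{for all }v\in X\,.
\end{equation}
\end{lemma}

\begin{proof}
(a) The energy is jointly convex in $(b,w)$, so $W$ is convex. The choice $b_n=|(Dw)_n|_\infty$ gives $0\le y_n\le2b_n$. The bounds follow from $\phi_s(z)\le\min\{z^2,z\}$ for $z\ge0$.

(b) By Jensen's inequality, $\av U\ge\sum_n\phi_s(b_n)\ge c\sum_n\min\{b_n^2,|b_n|\}$. A minimizing sequence is therefore bounded in $\ell^2$, and a pointwise limit is optimal by Fatou's lemma. The same inequality and (a) give the bounds on $\|y\|_Y$. For small $w$, we may replace $\phi_s(z)$ by $[\frac12+O(\|w\|)]z^2$, and the resulting quadratic energy is least at $b=0$.

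For $s\ge4$, we use Gordon's strong-force argument \cite{Gordon}. Put $r=1+y_n$. Because $r^{2-s}\le C[1+\phi_s(y_n)]$, we have $\av{r^{-2}}\le C$, and hence $\max r\ge c$. On any interval within a period on which $r>0$, the variation of $\ln r$ is at most $2\pi\av{r'^2}^{1/2}\av{r^{-2}}^{1/2}\le C$. This bounds $r$ away from $0$.

(c) Variation of $b$ gives $\av{\sigma_n}=0$. The tangent-plane inequality for the convex functional $\av U$ then gives \eqref{sub}.
\end{proof}

Suppose that $s\ge4$ and that $w$ minimizes $S_\omega$. Applying \eqref{sub} to small multiples of $\pm v$ yields
\begin{equation}\label{EL}
\omega^2\sum_nm_n\av{w_n'v_n'}=\sum_n\av{\sigma_n(Dv)_n}\qquad\text{for all }v\in X\,.
\end{equation}
Each $\sigma_n$ is continuous and has zero mean, so $\omega^2m_nw_n''=\sigma_n-\sigma_{n-1}$. Every nonzero minimizer is thus a classical periodic solution without collisions.

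We also need a splitting property of Brezis--Lieb type \cite{BL}.

\begin{lemma}\label{split}
Let $v^k\rightharpoonup0$ in $X$. If $s<4$, assume that $\|w\|$ and $\|v^k\|$ are small. Along a subsequence, $W(w+v^k)\le W(w)+W(v^k)+o(1)$.
\end{lemma}

\begin{proof}
Let $y$ and $y^k$ be the optimal strains for $w$ and $v^k$. Along a subsequence, $y^k$ converges at each site to a static strain $b^*\in\ell^2$. Put $z^k=y^k-b^*$. At distant sites, $y$ and $b^*$ are small, and at the remaining sites, $z^k\to0$. For large $k$, all of the strains $y$, $b^*$, $z^k$, $y+z^k$, and $b^*+z^k$ therefore exceed $-1+c$.

If $\alpha$, $\beta$, and $\alpha+\beta$ exceed $-1+c$, then $|\phi_s(\alpha+\beta)-\phi_s(\alpha)-\phi_s(\beta)|\le C|\alpha\beta|$. The sequence $(|z^k_n|_\infty)_n$ tends weakly to $0$ in $\ell^2$, and $B$ is bounded, so the sums of these errors tend to $0$. Consequently,
\[
W(w+v^k)\le\av{U(y+z^k)}=W(w)+\av{U(z^k)}+o(1)\,,\qquad
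W(v^k)=U(b^*)+\av{U(z^k)}+o(1)\,.
\]
The claim follows from $U(b^*)\ge0$.
\end{proof}

\section{The Calogero--Moser Chain}\label{secCM}

We now prove \eqref{key} for $s=4$. Put $g=1/\sqrt6$. Because $\lambda(4)=\pi^4/96$, we have $\omega_\pi=g\pi^2/2$.

Consider a ring of $N$ unit masses. By Lemma~\ref{basic}(a), $W$ grows at most linearly, so $S_\omega$ is coercive. Additionally, $W$ is convex and locally bounded in the uniform norm, so it is continuous in that norm. Hence $S_\omega$ has a minimizer. We claim that this minimizer can be nonzero only if $\omega\le\omega_\pi$.

The corresponding solution satisfies $x_{n+N}=x_n+\Lambda$, with the constant length $\Lambda=N+\sum_nb_n$. Let $a=\pi/\Lambda$. Summing over periodic images gives
\[
U=Q+\frac{\pi^2}{18}\Lambda+\text{const}\,,\qquad
Q=\frac16\sum_{n=1}^N\sum_{j\ge1}(x_{n+j}-x_n)^{-2}=\sum_{1\le j<k\le N}\frac{g^2a^2}{\sin^2a(x_j-x_k)}+\frac{Na^2}{36}\,.
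\]
Let $T=\frac12\sum_k\dot x_k^2$. The action $\av{T-U}$ is stationary in both $b$ and $w$, so it is stationary under the dilation $x\mapsto(1+\epsilon)x$. This gives $2\av T+2\av Q=\pi^2\Lambda/18$. The energy $T+Q$ is conserved, so
\begin{equation}\label{energy}
T+Q=\pi^2\Lambda/36\,.
\end{equation}

The positions $x_1,\dots,x_N$ solve the Sutherland system, whose solution is known \cite{KKS,OP}. Use the data at $t=0$ to define a unitary matrix $Z$ and a Hermitian matrix $P$ by
\[
Z=\operatorname{diag}(e^{2iax_k})\,,\qquad P_{kk}=\dot x_k\,,\qquad P_{jk}=\frac{iga}{\sin a(x_j-x_k)}\quad(j\ne k)\,.
\]
The cited result is that the numbers $e^{2iax_k(t)}$ are the eigenvalues of $Ze^{2iatP}$.

Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $P$. The total momentum of a periodic motion vanishes, so $\sum_k\mu_k=0$. The coefficients of the characteristic polynomial of $Ze^{2iatP}$ are linear combinations of the functions $\exp(2iat\sum_{k\in I}\mu_k)$, with $I\subset\{1,\dots,N\}$. They have period $2\pi/\omega$. If the motion is nonconstant, then so is one of them, and some $2a\sum_{k\in I}\mu_k$ is a nonzero multiple of $\omega$. Therefore,
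\begin{equation}\label{freq}
\omega\le a\sum_k|\mu_k|\,.
\end{equation}

Put $d=2ga$ and $\xi_k=e^{iax_k(0)}$. Comparing entries gives $ZPZ^{-1}=P+d-d\,\xi\xi^*$. Interlacing for a rank-one perturbation then yields the known gap condition $\mu_k-\mu_{k+1}\ge d$ (see \cite{Ruij}). The intervals of length $d$ that are centered at the $\mu_k$ thus have disjoint interiors. Let $J$ be their union, and put $R=g\pi$. We have $\sum_k\mu_k^2=2(T+Q)-Na^2/18$ and $d^2/12=a^2/18$. By Eq.~\eqref{energy},
\[
\int_J\mu^2\,d\mu=d\Big(\sum_k\mu_k^2+\frac{Nd^2}{12}\Big)=2d\,(T+Q)=\frac{g\pi^3}{9}=\frac23R^3\,.
\]
The function $R|\mu|-\mu^2$ is nonnegative exactly on $[-R,R]$, where its integral is $R^3/3$. Its integral over $J$ is therefore at most $R^3/3$, which gives $\int_J|\mu|\,d\mu\le R^2$. With \eqref{freq}, we obtain
\[
2g\omega\le d\sum_k|\mu_k|\le\int_J|\mu|\,d\mu\le g^2\pi^2\,.
\]
This proves the claim. Hence $\min S_\omega=0$ for all $\omega>\omega_\pi$, and \eqref{key} holds on every ring.

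Now take $w\in X$ on the infinite chain. Extend $(w_n)_{|n|\le N}$ periodically, and let $b^N$ be the optimal static strain on this ring. Its mean energy, and hence also $\sum_{|n|\le N}\phi_4(b_n^N)$, is at most $\frac12\omega_\pi^2\|w\|^2$. A subsequence of $b^N$ converges pointwise to some $b\in\ell^2$. Fatou's lemma gives $\av{U(b+Dw)}\le\frac12\omega_\pi^2\|w\|^2$, as required.

\section{Comparison with the Calogero--Moser Chain}

In this section, $\phi=\phi_4$. The relevant functions are
\[
\phi(z)=\frac{z^2(3+2z)}{6(1+z)^2}\,,\qquad
K(z)=3\phi-z\phi'=\frac{z^2(3+9z+4z^2)}{6(1+z)^3}\,,\qquad
h(z)=\frac49\Big(\sqrt{1+\tfrac94z^2}-1\Big)\,.
\]
Note that $K''(z)=(1+5z)(1+z)^{-5}$.

\begin{lemma}\label{scalar}
(a) $K\le2\phi$ and $K\le h$ on $(-1,\infty)$.

(b) $h(\alpha)+h(\beta)\le2h(\frac{\alpha+\beta}2)+2h(\frac{\alpha-\beta}2)$ for all real $\alpha$ and $\beta$.

(c) Let $\chi''(z)=(1+\theta z)(1+z)^{-5}$, with $\frac12\le\theta\le1$ and $\chi(0)=\chi'(0)=0$. If $j\ge3$ and $\alpha,\beta>-j$, then
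\[
j^2\big[\chi(\alpha/j)+\chi(\beta/j)\big]\ge2h\big(\tfrac{\alpha-\beta}2\big)\,.
\]
\end{lemma}

\begin{proof}
(a) Convexity gives $z\phi'\ge\phi$, so $K\le2\phi$. The number $h(z)$ is the nonnegative root of $\frac94h^2+2h=z^2$, whereas
\[
z^2-2K=\frac{z^4(5+3z)}{3(1+z)^3}\,,\qquad
z^2-2K-\tfrac94K^2=\frac{z^4(53+126z+69z^2+8z^3)}{48(1+z)^6}\,.
\]
The second identity gives $K\le h$ for $z\ge0$. The first gives $K(z)\le K(|z|)$, because $(5+3z)/(1+z)^3$ is decreasing.

(b) We have $h(z)=H(z^2)$, where $H$ is concave and $H(0)=0$. The function $H$ is then subadditive, and the claim follows from $H(\alpha^2)+H(\beta^2)\le2H\big((\frac{\alpha+\beta}2)^2+(\frac{\alpha-\beta}2)^2\big)$.

(c) The second derivative of $\ln\chi''$ is $5(1+z)^{-2}-(z+1/\theta)^{-2}>0$, so $\chi''(z)\ge e^{-(5-\theta)z}$. Put $\gamma=(5-\theta)/j\le3/2$. Integrating twice gives $j^2\chi(\alpha/j)\ge(e^{-\gamma\alpha}-1+\gamma\alpha)/\gamma^2$. Write $\alpha=x+z$ and $\beta=x-z$. The left-hand side in (c) is at least
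\[
2\gamma^{-2}\big(e^{-\gamma x}\cosh\gamma z-1+\gamma x\big)\ge2\gamma^{-2}\ln\cosh\gamma z\,,
\]
by $e^t\ge1+t$. For $z\ge0$, we have $\gamma^{-1}\tanh\gamma z\ge z/\sqrt{1+\gamma^2z^2}\ge h'(z)$. Integration completes the proof.
\end{proof}

For $r\ge2$, the function $x^{-r}\ln x$ is convex on $[3,\infty)$. Comparing the terms with $j\ge7$ to an integral gives
\begin{equation}\label{num}
\sum_{j\ \rm odd}\frac{\ln j}{j^3}\le\frac{\ln3}{27}+\frac{\ln5}{125}+\frac{1+2\ln6}{288}<0.070\,,\qquad
\sum_{j\ \rm odd}\frac{\ln j}{j^4}\le\frac{\ln3}{81}+\frac{\ln5}{625}+\frac{1+3\ln6}{3888}<0.018\,.
\end{equation}

\begin{lemma}\label{mono}
Let $s\ge4$ and $\eta=-\lambda'(s)/\lambda(s)$. If $v\in\ell^2$ and $\inf v>-1$, then
\[
\mathcal R(s,v):=\sum_{j\ge1}j^{2-s}\sum_n\big[(\ln j)\,\phi-\eta K\big]\big((A_jv)_n\big)\ge0\,.
\]
\end{lemma}

\begin{proof}
Put $q_j=j^{-s}\ln j$, $E_j=\sum_n\phi((A_jv)_n)$, and $\mathcal H=\sum_nh(v_n)$. By \eqref{num}, $0<\eta<0.018\cdot3^{4-s}$. By Lemma~\ref{scalar}(a), the term $j=1$ of $\mathcal R$ is at least $-\eta\mathcal H$, and the term with an even index $i$ is at least $(i^2q_i-2\eta i^{2-s})E_i$.

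Let $j\ge3$ be odd. The function $\chi_j=[(\ln j)\phi-\eta K]/(\ln j-\eta)$ satisfies the hypothesis of Lemma~\ref{scalar}(c), with $\theta=(\ln j-5\eta)/(\ln j-\eta)$. So does $\phi$, with $\theta=1$. The sums $V_{j,n}=j(A_jv)_n$ obey
\[
V_{j,n}-V_{j,n+1}=v_n-v_{n+j}\,,\qquad V_{j+1,n}-V_{j-1,n+1}=v_n+v_{n+j}\,.
\]
Parts (c) and (b) of Lemma~\ref{scalar} therefore give
\[
j^2\Big[\chi_j\Big(\frac{V_{j,n}}j\Big)+\chi_j\Big(\frac{V_{j,n+1}}j\Big)\Big]
+(j+1)^2\Big[\phi\Big(\frac{V_{j+1,n}}{j+1}\Big)+\phi\Big(\frac{V_{j-1,n+1}}{j+1}\Big)\Big]\ge h(v_n)+h(v_{n+j})\,.
\]
By convexity, the last value of $\phi$ is at most $\frac{j-1}{j+1}\phi((A_{j-1}v)_{n+1})$. Summing over $n$ yields
\[
j^2\sum_n\chi_j\big((A_jv)_n\big)\ge\mathcal H-\tfrac12(j^2-1)E_{j-1}-\tfrac12(j+1)^2E_{j+1}\,.
\]
The $j$th term of $\mathcal R$ is the left-hand side multiplied by $t_j=(\ln j-\eta)j^{-s}$. We have $0<t_j\le q_j$, and the definition of $\eta$ gives $\sum_{j\ge3\ \rm odd}t_j=\eta$. The multiples of $\mathcal H$ thus cancel exactly, and
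\[
\mathcal R\ge\sum_{i\ \rm even}c_iE_i\,,\qquad
c_i=i^2q_i-\tfrac12i^2q_{i-1}-\tfrac12i(i+2)q_{i+1}-2\eta\,i^{2-s}\,.
\]

For $i\ge4$, convexity of $x^{-s}\ln x$ gives $c_i\le0$. For even $i$, the operator $A_i$ is an average of shifts of $A_2$, so $E_i\le E_2$. Hence $\mathcal R\ge E_2\sum_ic_i$, where
\[
\sum_{i\ \rm even}c_i=\sum_{j\ge2}(-1)^jj^2q_j-\sum_{j\ \rm odd}jq_j-2\eta\sum_{i\ \rm even}i^{2-s}\,.
\]
The sequence $j^2q_j$ is convex for $j\ge4$ and tends to $0$, so its alternating sum from $j=4$ is at least half of its first term. The first sum on the right is therefore at least $4q_2-9q_3+8q_4$. By the arithmetic--geometric mean inequality,
\[
3^{s-4}(4q_2-9q_3+8q_4)=\frac{\ln2}{16}\Big[4\big(\tfrac32\big)^{s-4}+\big(\tfrac34\big)^{s-4}\Big]-\frac{\ln3}9\ge\frac{5\ln2}{16}-\frac{\ln3}9>0.094\,.
\]
With \eqref{num}, we conclude that $3^{s-4}\sum_ic_i>0.094-0.070-0.036\,\pi^2/24>0$.
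\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
We indicate the exponent by a subscript. Let $\nu(s)=\lambda(s)/\lambda(4)\le1$. For a fixed $y\in\ell^2$ with $\inf y>-1$, define
\[
\mathcal E(s)=\nu^{-3}\sum_{j\ge1}j^{2-s}\sum_n\phi\big(\nu(A_jy)_n\big)\,.
\]
The summands and their $s$-derivatives are bounded by $Cj^{-2}(1+\ln j)(A_jy)_n^2$, so we may differentiate termwise. Because $\nu'=-\eta\nu$, we obtain $\mathcal E'(s)=-\nu^{-3}\mathcal R(s,\nu y)\le0$. Thus $\mathcal E(s)\le\mathcal E(4)=U_4(y)$.

Bernoulli's inequality gives $(1+4z/s)^{-s}\le(1+z)^{-4}$ for $z>-1$. Integrating twice, we find $\phi_s(4z/s)\le(4/s)^2\phi(z)$. With $\beta=4\nu/s$, it follows that
\[
U_s(\beta y)\le(4/s)^2\nu^3\mathcal E(s)\le\beta^2\nu\,U_4(y)\,.
\]
We apply this at each time to the optimal Calogero--Moser strain for $w$. By Sec.~\ref{secCM},
\[
W_s(\beta w)\le\beta^2\nu\,W_4(w)\le2\lambda(s)\|\beta w\|^2\,,
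\]
which is \eqref{key}. The constant is optimal by Lemma~\ref{basic}(b), applied to $w=\epsilon\psi\cos\tau$ with $\epsilon\to0$.
\end{proof}

\section{Existence of Defect Breathers}

\begin{proof}[Proof of Theorem~\ref{exist}]
Choose $\theta\in(0,1)$ with $\omega_\pi^2/\theta<\omega^2$. Write $w=w^h+w^d$, where $w^d$ is the restriction of $w$ to $\mathcal D$. Convexity, \eqref{key}, and Lemma~\ref{basic}(a) give
\[
W(w)\le\theta\,W\Big(\frac{w^h}\theta\Big)+(1-\theta)\,W\Big(\frac{w^d}{1-\theta}\Big)\le\frac{\omega_\pi^2}{2\theta}\|w^h\|^2+C\sum_{n\in\mathcal D}|w_n|_\infty\,.
\]
Therefore,
\begin{equation}\label{coer}
S_\omega(w)\ge c\|w\|^2-C\sum_{n\in\mathcal D}|w_n|_\infty\,.
\end{equation}
The action is thus bounded below, and minimizing sequences are bounded. Take one of the form $w+v^k$, with $v^k\rightharpoonup0$. By Lemma~\ref{split}, $S_\omega(w+v^k)\ge S_\omega(w)+S_\omega(v^k)-o(1)$ along a subsequence. By \eqref{coer}, $\liminf S_\omega(v^k)\ge0$. Hence $w$ is a minimizer.

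Because $\omega<\omega_d$, there is a $\psi\in\ell^2$ with $(\psi,L\psi)>\omega^2\sum_nm_n\psi_n^2$. Lemma~\ref{basic}(b) gives $S_\omega(\epsilon\psi\cos\tau)<0$ for small $\epsilon$. Every minimizer is therefore nonzero, and it is a breather by Eq.~\eqref{EL}. If it had period $2\pi/l$ in $\tau$ for an integer $l\ge2$, then $w(\tau/l)$ would have the same value of $W$ and less kinetic energy. This is impossible.
\end{proof}

\section{Slowly Decaying Forces}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Let $3<s<4$. Take a smooth, compactly supported function $f\not\equiv0$, and put
\[
w_n=\epsilon(-1)^nf(n/R)\cos\tau\,,\qquad I=\epsilon^4R\int f^4\,.
\]
We let $R\to\infty$ with $\epsilon^2R$ fixed and arbitrarily small. Then $\|w\|$ is small, and $I$ is of order $1/R$. Because $\omega_\pi^2-\Omega^2(k)\le C|1+e^{ik}|^2$, we have $\av{(w,Lw)}=\omega_\pi^2\|w\|^2+O(R^{-2})$.

For fixed $j$, the sequence $A_jDw$ equals $-2w/j$ if $j$ is odd and $0$ if $j$ is even, up to errors of size $O(\epsilon/R)$ at $O(R)$ sites. We insert this into
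\[
\phi_s(z)=\frac{z^2}2-\frac{sz^3}6+\frac{s(s+1)z^4}{24}+O(z^5)\,.
\]
The operators $A_j$ contract every $\ell^q$ norm, so dominated convergence applies to the sum over $j$. The cubic term has zero mean. The energy and the mean stress $\bar\sigma$ of the strain $Dw$ are therefore
\[
\av{U(Dw)}=\tfrac12\omega_\pi^2\|w\|^2+\tfrac14s(s+1)\lambda(s+2)I+o(I)\,,\qquad
\bar\sigma_n=-s\lambda(s)\,\epsilon^2f(n/R)^2+o(I^{1/2})\,,
\]
where the last error is measured in $\ell^2$.

The optimal $b$ satisfies $(b,\bar\sigma)+c\|b\|_{\ell^2}^2\le0$ by uniform convexity, so $\|b\|_{\ell^2}\to0$. It thus changes the energy by $(b,\bar\sigma)+[\frac12+o(1)](b,Bb)$, which is at least $-[\frac12+o(1)](\bar\sigma,B^{-1}\bar\sigma)$. The Fourier transform of $\bar\sigma$ concentrates at $k=0$, where the symbol of $B$ is continuous and equals $\zeta(s-2)$. Hence
\[
W(w)-\tfrac12\omega_\pi^2\|w\|^2\ge\frac{s^2\lambda(s)^2}{2\zeta(s-2)}\,[\Theta(s)-1]\,I+o(I)\,,\qquad
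\Theta(s)=\frac{(s+1)\lambda(s+2)\zeta(s-2)}{2s\lambda(s)^2}\,.
\]
The values $\zeta(2)=\pi^2/6$, $\lambda(4)=\pi^4/96$, and $\lambda(6)=\pi^6/960$ give $\Theta(4)=1$. On $(3,4]$, the Euler product for $\zeta$ and \eqref{num} give
\[
(\ln\Theta)'\le\frac{\zeta'(s-2)}{\zeta(s-2)}-\frac{2\lambda'(s)}{\lambda(s)}\le-\frac{\ln2}4+0.14<0\,.
\]
Thus $\Theta>1$ on $(3,4)$, and \eqref{key} fails for some finitely supported $w$ of arbitrarily small norm.

Fix such a $w$, and let $\omega^2<2W(w)/\|w\|^2$. Add $M$ translates of $w$, and move them away from each other and from $\mathcal D$. The optimal static strains remain bounded in $\ell^2$. Fatou's lemma, applied around each translate, shows that the relaxed energy has lower limit at least $MW(w)$. Because $M$ is arbitrary, $\inf S_\omega=-\infty$.

Finally, let all of the masses be $1$. We use a constrained maximization, in the spirit of \cite{AKK}. For small $r_0$, put
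\[
\omega_*^2=\sup\{2W(w)/\|w\|^2:0<\|w\|\le r_0\}>\omega_\pi^2\,.
\]
Let $w^k$ be a maximizing sequence. The choice $b=0$ gives $2W(w^k)\le\omega_\pi^2\|w^k\|^2(1+C\sup_n|w_n^k|_\infty)$, so $\sup_n|w^k_n|_\infty$ stays away from $0$. After translations, a subsequence converges weakly to some $w\ne0$. For large $k$, we have $\|w^k-w\|\le r_0$ and hence $S_{\omega_*}(w^k-w)\ge0$. Because $S_{\omega_*}(w^k)\to0$, Lemma~\ref{split} gives $S_{\omega_*}(w)\le0$. Thus $w$ minimizes $S_{\omega_*}$ on the ball of radius $r_0$.

By \eqref{sub}, the linear functional $v\mapsto\omega_*^2(w,v)_X-\sum_n\av{\sigma_n(Dv)_n}$ is nonnegative whenever $(w,v)_X<0$. It therefore equals $-\mu(w,v)_X$ for some $\mu\ge0$. This is Eq.~\eqref{EL} with $\omega^2=\omega_*^2+\mu>\omega_\pi^2$.
\end{proof}

\section{Tails of Breathers}

\begin{lemma}\label{conv}
Let $r>1$ and $\rho_n=(1+|n|)^{-r}$.

(a) Suppose that $f\ge0$ is bounded and that $f\le C\rho+\rho*[e\cdot(\rho*f)]$, where $0\le e_n\to0$ as $|n|\to\infty$. Then $f=O(\rho)$.

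(b) Let $T$ be a convolution kernel with a nonvanishing symbol, and suppose that $|n|^rT_n\to\alpha$. The inverse kernel is $O(\rho)$. If $f=O(\rho)$ and $T*f=o(\rho)$, then $|n|^rf_n\to-\alpha\sum_kf_k/\sum_kT_k$.
\end{lemma}

\begin{proof}
(a) We have $\rho*\rho\le C\rho$, so $\tilde f=\rho*f$ satisfies $\tilde f\le C\rho+C\rho*(e\tilde f)$. Separating finitely many sites gives $\tilde f\le C_\delta\rho+\delta\,\rho*\tilde f$ for any $\delta>0$. Iteration with a small $\delta$ gives $f\le\tilde f=O(\rho)$.

(b) Jaffard's theorem \cite{Jaffard} states that if a matrix with entries $O(\rho_{n-k})$ is invertible on $\ell^2(\Z)$, then its inverse obeys a bound of the same form. This gives the first claim. The second is of a classical type \cite{CNW}. Any sequence of sites $n$ that tends to infinity has a subsequence along which $|n|^rf_{n+l}\to z_l$ for every $l$, with $z$ bounded. Split $|n|^r\sum_kT_{n+l-k}f_k$ into the parts $|k|\le|n|/2$ and $|k|>|n|/2$. Dominated convergence gives $\alpha\sum_kf_k+(T*z)_l=0$. The inverse kernel is summable, so $z$ is the stated constant.
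\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
The stress belongs to $Y$. Averaging Eq.~\eqref{model} shows that $\av{\sigma_n}$ is independent of $n$, so $\av{\sigma_n}=0$. Moreover, $\ddot u$ and $v=\dot u$ belong to $Y$. Differentiating Eq.~\eqref{model} gives
\begin{equation}\label{vel}
\ddot v+Lv=g\,,\qquad g_n=\sum_{k\ne n}\frac{e_{nk}\,(v_k-v_n)}{|n-k|^s}\,,\qquad e_{nk}=\frac{|n-k|^s}{m_n|x_n-x_k|^s}-1\,.
\end{equation}
Because $y\in Y$, the averages of $|y_k|_\infty$ over intervals that contain $n$ tend to $0$ as $|n|\to\infty$, uniformly in the interval. Hence $e_n=\sup_k|e_{nk}|_\infty\to0$.

We first take $r=s$. The bound $|G_n(l\omega)|\le C\rho_n$ holds uniformly in the integers $l\ne0$. It follows from Lemma~\ref{conv}(b) for each $l$, and from the Neumann series for large $|l|$. Put $f_n=\av{v_n^2}^{1/2}$. Then $\av{g_n^2}^{1/2}\le Ce_n(\rho*f)_n$. The velocity has zero mean, so Parseval's identity and Minkowski's inequality give $f\le C\rho*[e\cdot(\rho*f)]$. By Lemma~\ref{conv}(a) and Eq.~\eqref{vel}, both $v_n$ and $\ddot v_n$ are $O(\rho_n)$ in mean square, and $g_n$ is $o(\rho_n)$.

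We apply Lemma~\ref{conv}(b) to the $l$th harmonic, with $T=L-l^2\omega^2$ and $\alpha=-1$, to obtain
\[
|n|^s\hat v_n(l)\to-(l\omega)^{-2}\sum_k\hat v_k(l)\,.
\]
Summing Eq.~\eqref{model} over $n$ gives $\sum_km_k\hat v_k(l)=0$, so the last sum equals $\sum_{k\in\mathcal D}(1-m_k)\hat v_k(l)$. This proves Eq.~\eqref{ac} for each harmonic. The functions $|n|^s\ddot u_n$ are bounded in $H^1$, so the convergence is uniform.

We next take $r=s-2$. Because $\av\sigma=0$,
\[
Bb=-\sum_{j\ge1}j^{2-s}A_j^*\av{\phi_s'(A_jy)-A_jy}\,.
\]
On the relevant range, $|\phi_s'(z)-z|\le Cz^2$. At site $n$, the right-hand side involves only averages of $y$ over intervals that contain $n$. Thus $|(Bb)_n|\le e_n'\sum_kB_{n-k}|y_k|_\infty$, with $e_n'\to0$. We already know that $|y_k|_\infty\le|b_k|+C(1+|k|)^{-s}$. Lemma~\ref{conv} and Eq.~\eqref{B} now give $b=O(\rho)$, then $Bb=o(\rho)$, and then Eq.~\eqref{dc}.

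Finally, we use the identity $z=\phi_s'(z)+z\phi_s'(z)+(s-2)\phi_s(z)$. We set $z=(A_jy)_n$, multiply by $j^{2-s}$, sum, and average. The sums converge absolutely, and we obtain
\[
\zeta(s-2)\Delta=\sum_n\av{\sigma_n}+\sum_n\av{\sigma_ny_n}+(s-2)\av U\,.
\]
The first sum vanishes. The second equals $\sum_nm_n\av{\dot u_n^2}$, by Eq.~\eqref{EL} with $v=w$. This proves Eq.~\eqref{virial}.
\end{proof}

\section{The Crossover at Small Amplitude}

\begin{proof}[Proof of Theorem~\ref{cross}]
We restrict to $w$ that are even in $\tau$ and solve
\[
\av\sigma=0\,,\qquad\omega^2m_nw_n-\partial_\tau^{-2}(\sigma_n-\sigma_{n-1})=0
\]
for $(b,w)\in\ell^2\times X$. Here $\partial_\tau^{-2}$ multiplies the $l$th harmonic by $-l^{-2}$ and annihilates constants. These equations are smooth near $0$. Their linearization is $B$ on $b$ and $\omega^2m_n-l^{-2}L$ on the $l$th harmonic of $w$. At $\omega=\omega_d$, it is Fredholm of index $0$, and its kernel is spanned by $G(\omega_d)\cos\tau$. The transversality condition is $\sum_nm_nG_n^2\ne0$, which holds. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives solutions with $\omega=\omega_d+O(\epsilon)$, $b=O(\epsilon^2)$, and $w=\epsilon G(\omega_d)\cos\tau+O(\epsilon^2)$ in $X$.

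To localize the error, we write the velocity equation as $\ddot v_n+(Lv)_n=(1-m)\ddot v_0\delta_{n0}+g_n$. Now $g$ is defined as in Eq.~\eqref{vel} but without the factor $m_n$, so $e_{nk}=O(\epsilon)$. With $r=s$ and $f$ as before, we get $f\le C\epsilon(\rho+\rho*f)$. Iteration gives $f=O(\epsilon\rho)$ and hence $g=O(\epsilon^2\rho)$ in mean square. The equation at $n=0$ gives $(1-m)\ddot v_0=\epsilon\omega_d\sin\tau+O(\epsilon^2)$. The resolvent identity gives $G(\omega)-G(\omega_d)=O(\epsilon\rho)$. Therefore $v_n=-\epsilon\omega G_n(\omega_d)\sin\tau+O(\epsilon^2\rho_n)$ in mean square, and integration in time yields Eq.~\eqref{small}.

It remains to expand $G_n$. The function $\Omega^2(k)=2\zeta(s)-\mathrm{Li}_s(e^{ik})-\mathrm{Li}_s(e^{-ik})$ is analytic for $0<\operatorname{Re}k<2\pi$ and continuous up to the boundary. Its values at $k=ix$ and $k=2\pi+ix$, for $x>0$, are complex conjugates. By the standard formula for the jump of the polylogarithm, their imaginary parts are $\pm\pi x^{s-1}/\Gamma(s)$, respectively.

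Fix a small $\kappa_0$ for which the double zero at $\pi$ is the only zero of $\omega_\pi^2-\Omega^2$ in $[0,2\pi]+i[-\kappa_0,\kappa_0]$. We have $\omega_\pi^2<\omega_d^2\le\omega_\pi^2/m$. For $m$ near $1$, Rouch\'e's theorem shows that the only zeros of $\omega_d^2-\Omega^2$ in this rectangle are $\pi\pm i\kappa$. This function is also uniformly bounded away from $0$ on the boundary. For $n>0$, we move the contour in Eq.~\eqref{green} to $\operatorname{Im}k=\kappa_0$ and find
\[
G_n(\omega_d)=\frac{(-1)^ne^{-\kappa n}}{F'(\kappa)}-\frac1{\Gamma(s)}\int_0^{\kappa_0}\frac{x^{s-1}e^{-nx}\,dx}{|\omega_d^2-\Omega^2(ix)|^2}+O(e^{-\kappa_0n})\,.
\]
The denominator in the integral is $\omega_d^4+O(x)$, and $G_{-n}=G_n$. This gives Eq.~\eqref{two}.
\end{proof}

\end{document}
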